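\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\title[A martingale construction of measures for BO]
{A martingale construction of the weighted gaussian measures of the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tzvetkov and Visciglia which attaches a weighted gaussian measure to every higher order conservation law of the Benjamin-Ono equation. The cubic part of the conservation law is a conditionally gaussian martingale in the frequency cut-off, and its bracket is no worse than the quartic part. One exponential identity therefore reduces the problem to absolutely convergent sums. The argument is the same for all the conservation laws, and it uses neither Wiener chaos estimates nor a variational formula. We also give a short proof of the almost conservation property of the truncated energies.
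\end{abstract}

\section{Introduction and main statements}

\subsection{Construction of the measures}
The purpose of this article is to give an elementary proof of the main result of Tzvetkov and Visciglia \cite{TV}. It concerns the Benjamin-Ono equation
\begin{equation}\label{bo}
\partial_t u+H\partial_x^2u+u\partial_xu=0,
\end{equation}
where $u$ is real valued, $2\pi$-periodic and of mean zero, and $H$ is the Hilbert transform. For each integer $k\geq0$ the smooth solutions of \eqref{bo} conserve a quantity
$$
E_{k/2}(u)=\|u\|_{\dot H^{k/2}}^2+R_{k/2}(u),
$$
where $R_{k/2}$ gathers terms of degree at least three (see \cite{Mats} and Section~\ref{structure}). For instance $R_0=0$ and
$$
R_{1/2}(u)=\frac13\int u^3dx,\qquad R_1(u)=\frac34\int u^2Hu_x\,dx+\frac18\int u^4dx .
$$

In the spirit of \cite{LRS,B,Zh}, one wishes to give a meaning to $e^{-E_{k/2}(u)}du$. We normalize the Fourier coefficients by
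\begin{equation}\label{fourier}
u(x)=\frac1{\sqrt{4\pi}}\sum_{n\neq0}u_ne^{inx},\quad u_{-n}=\overline{u_n},\quad\hbox{so that}\quad
\|u\|_{\dot H^s}^2=\sum_{n\geq1}n^{2s}|u_n|^2 .
\end{equation}
The gaussian measure $\mu_{k/2}$ corresponding to $\exp(-\|u\|^2_{\dot H^{k/2}})du$ is the law of the series \eqref{fourier} with
\begin{equation}\label{random}
u_n=n^{-k/2}g_n,\qquad n\geq1,
\end{equation}
where the $g_n$ are independent, with density $\pi^{-1}e^{-|z|^2}$ on $\C$. Let $\pi_N$ be the projector on the frequencies $|n|\leq N$. The mean value of $\|\pi_Nu\|^2_{\dot H^{(k-1)/2}}$ is the divergent quantity $\alpha_N=\sum_{n=1}^N1/n$. (With another convention for the variance, $\alpha_N$ has to be multiplied by the corresponding constant; nothing else changes.)

Fix $\chi\in C_c(\R)$ equal to $1$ on $(-1,1)$ and put $\chi_R(x)=\chi(x/R)$. The truncated densities of \cite{TV} are
$$
F_{k/2,N,R}(u)=\Big(\prod_{j=0}^{k-2}\chi_R(E_{j/2}(\pi_Nu))\Big)\chi_R(E_{(k-1)/2}(\pi_Nu)-\alpha_N)\,e^{-R_{k/2}(\pi_Nu)} .
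$$

\begin{thm}\label{main}
Let $k\geq2$ be an integer and $R>0$. As $N\to\infty$, the functions $F_{k/2,N,R}$ converge to a limit $F_{k/2,R}$, almost surely and in $L^q(d\mu_{k/2})$ for all $q\in[1,\infty)$. The measures $d\rho_{k/2,R}=F_{k/2,R}\,d\mu_{k/2}$ satisfy
\begin{equation}\label{supp}
\bigcup_{R>0}{\rm supp}(\rho_{k/2,R})={\rm supp}(\mu_{k/2}).
\end{equation}
\end{thm}

Apart from the almost sure convergence, this is \cite[Theorem~1.1]{TV}. As in that paper, \eqref{supp} means that $\mu_{k/2}$-almost every $u$ satisfies $F_{k/2,R}(u)\neq0$ for some $R$. We check in Remark~\ref{topo} that it also holds for the topological supports.

\subsection{Almost conservation on the support of the measures}
The energies $E_{k/2}$ are in general not preserved by the truncated equation
\begin{equation}\label{trunc}
\partial_tu+H\partial_x^2u+\pi_N\big((\pi_Nu)\partial_x(\pi_Nu)\big)=0 .
\end{equation}
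Define $G_{k/2,N}$ by $\frac d{dt}E_{k/2}(\pi_Nu(t))=G_{k/2,N}(\pi_Nu(t))$ for $u$ solving \eqref{trunc}. The second result of \cite{TV} says that $G_{k/2,N}(\pi_Nu)\to0$ in $L^q(d\mu_{k/2})$ for even $k\geq6$. It is contained in the next statement, whose proof is independent of that of Theorem~\ref{main}.

\begin{thm}\label{almost}
Let $k\geq4$ be an integer and $q\in[1,\infty)$. There is $C>0$ such that
$$
\|G_{k/2,N}(\pi_Nu)\|_{L^q(d\mu_{k/2})}\leq C\,\frac{(\ln N)^2}N,\qquad\forall N\geq2 .
$$
\end{thm}

Estimates of this type were the starting point of \cite{TV1,TV2,DTV}, where the invariance of $\rho_{k/2,R}$ was established for all $k\geq2$. For $k=1$ the measure was constructed by Tzvetkov \cite{Tz} and shown to be invariant by Deng \cite{D}. We do not deal with invariance here.

\subsection{Comparison with the earlier proofs}
The proof of Theorem~\ref{main} in \cite{TV} first derives Sobolev bounds from all the lower conservation laws, by induction. It then sorts the terms of $R_{k/2}$ according to the position of the derivatives. The worst cubic term is handled by a Littlewood-Paley estimate, Wiener chaos bounds and a comparison between two truncation levels. Even and odd $k$ are treated separately, and so are the first few values of $k$.

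The closest later work is that of Chapouto, Li and Oh \cite{CLO}. They construct the analogous measures for the intermediate long wave equation and its Benjamin-Ono limit, with a cut-off on the $L^2$ norm only. They use the Bou\'e-Dupuis formula, following the method of Barashkov and Gubinelli \cite{BG} (see also \cite{LOZ}). In that method one replaces $u$ by the sum of a gaussian field and an arbitrary drift, and the mixed terms which result have to be estimated.

Our integrability bound also uses the $L^2$ cut-off only, and we do not claim this feature as new. The simplification comes from the following observation. In a cubic interaction $n_1+n_2+n_3=0$ between nonzero frequencies, the largest modulus is attained only once. Hence the cubic part of $R_{k/2}(\pi_Nu)$ is a martingale in $N$ with conditionally gaussian increments. Its bracket is a quartic expression with $k-2$ derivatives, just like the quartic part of $R_{k/2}$. The exponential martingale allows us to exchange the cubic term for its bracket, and from then on no cancellation is needed. All the remaining terms are bounded by $\tau^{k-1/4}$, where $\tau$ is a random frequency whose tail decays like $e^{-ct^k}$.

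The individual tools are classical. Splitting at a frequency below which the $L^2$ cut-off takes over is Bourgain's idea \cite{B}. Combining an exponential martingale with the Cauchy-Schwarz inequality is a standard device of stochastic calculus, and the frequency scale plays the role of time in \cite{BG} too. The cancellation behind Theorem~\ref{almost} is the one discovered in \cite{TV}. We read it off from the cubic symbol, which we compute as in the theory of modified energies \cite{CKSTT}.

\begin{notation}
The integer $k\geq2$ is fixed. We write $\mu=\mu_{k/2}$, we denote by $\E$ the integral with respect to $\mu$, and we set $\|u\|_s=\|u\|_{\dot H^s}$ and $\pi_{>N}={\rm Id}-\pi_N$. All functions of $x$, including the elements of $H^s$, are real and of mean zero. We put
$$
\delta=\frac1{4k},\qquad\sigma=\frac{k-1}2-\delta .
$$
The set $\Gamma_d$ consists of the $d$-tuples ${\bf n}=(n_1,\dots,n_d)$ of nonzero integers with sum zero, and $|{\bf n}|=\max_j|n_j|$. Constants $C$ may depend on $k$ and on the fixed parameters $K,\lambda,p,q$ below, but never on $N$, $t$ or $u$.
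\end{notation}

\section{On the Fourier form of the conservation laws}\label{structure}
We use only the homogeneity of the conservation laws (see \cite{Mats}, or \cite[Section~2]{TV} for a finer description). Namely, $R_{\ell/2}(u)$ is a finite real linear combination of integrals $\int p(u)dx$. Each $p(u)$ is obtained from $d$ factors $\partial_x^{\beta_1}u,\dots,\partial_x^{\beta_d}u$ by taking products and Hilbert transforms, with $3\leq d\leq\ell+2$ and $\beta_1+\dots+\beta_d=\ell+2-d$.

Insert \eqref{fourier} and symmetrize. Since the multiplier $-i\,{\rm sgn}(n)$ of $H$ is bounded, we obtain
\begin{equation}\label{form}
R_{\ell/2}=\sum_{d=3}^{\ell+2}\Lambda_{\ell,d},\qquad
\Lambda_{\ell,d}(u)=\sum_{{\bf n}\in\Gamma_d}m_{\ell,d}({\bf n})\,u_{n_1}\cdots u_{n_d},
\end{equation}
where $m_{\ell,d}$ is symmetric and
\begin{equation}\label{symbol}
m_{\ell,d}(-{\bf n})=\overline{m_{\ell,d}({\bf n})},\qquad|m_{\ell,d}({\bf n})|\leq C|{\bf n}|^{\ell+2-d}.
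\end{equation}
We introduce the majorants
$$
S_{r,d}(u)=\sum_{{\bf n}\in\Gamma_d}|{\bf n}|^r|u_{n_1}\cdots u_{n_d}|,\qquad
S(u)=\sum_{r=0}^{k-2}\ \sum_{d=3}^{k+2-r}S_{r,d}(u).
$$
Notice that $S(\pi_Nu)\leq S(u)$. By \eqref{symbol}, all the terms of $R_{1/2},\dots,R_{k/2}$ except one are dominated by $S$:
\begin{equation}\label{tame}
\sum_{{\bf n}\in\Gamma_d}|m_{\ell,d}({\bf n})\,u_{n_1}\cdots u_{n_d}|\leq CS(u)\qquad\hbox{if }\ell\leq k\hbox{ and }(\ell,d)\neq(k,3).
\end{equation}

\section{A deterministic estimate}

\begin{prop}\label{det}
For every $u\in H^\sigma$ we have
\begin{equation}\label{crude}
S(u)\leq C(1+\|u\|_\sigma)^{k+2}.
\end{equation}
If moreover $\|u\|_0\leq K$ and $\|\pi_{>t}u\|_\sigma\leq t^\sigma$ for some integer $t\geq1$, then
\begin{equation}\label{scale}
S(u)\leq Ct^{k-1/4}.
\end{equation}
\end{prop}

{\bf Proof.} Let $0\leq r\leq k-2$ and $3\leq d\leq k+2-r$, and put $\theta=r/2+(d-2)\delta$. By symmetry it suffices to estimate the part of $S_{r,d}$ where $|n_1|\geq|n_2|\geq\dots\geq|n_d|$. There $|n_1|\leq(d-1)|n_2|$, and hence
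$$
|{\bf n}|^r\leq C|n_1|^\theta|n_2|^\theta\prod_{j=3}^d|n_j|^{-2\delta}.
$$
We apply the Cauchy-Schwarz inequality in $n_1$ for fixed $n_3,\dots,n_d$, and then in each remaining variable:
\begin{equation}\label{young}
S_{r,d}(u)\leq C\|u\|_\theta^2\Big(\sum_{n\geq1}n^{-2\delta}|u_n|\Big)^{d-2}\leq C\|u\|_\theta^2\,\|u\|_{1/2-\delta}^{d-2}.
\end{equation}
Since $\theta\leq k/2-3/4\leq\sigma$ and $1/2-\delta\leq\sigma$, this gives \eqref{crude}.

Under the additional assumptions, for $0\leq s\leq\sigma$,
$$
\|u\|_s\leq t^s\|\pi_tu\|_0+t^{s-\sigma}\|\pi_{>t}u\|_\sigma\leq(K+1)t^s .
$$
So the right hand side of \eqref{young} is at most $Ct^\nu$, with
$$
\nu=2\theta+(d-2)\Big(\frac12-\delta\Big)=(r+d-2)-(d-2)\Big(\frac12-\delta\Big)\leq k-\frac14 .
$$

\hfill$\Box$

\section{A gaussian bound for the frequency scale}
By \eqref{random} we have $\|u\|_\sigma^2=\sum_{n\geq1}n^{-1-2\delta}|g_n|^2$, which belongs to every $L^p(d\mu)$, $p<\infty$, by the Minkowski inequality. In view of \eqref{crude},
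\begin{equation}\label{meanS}
\E\,S(u)<\infty .
\end{equation}
For $u\in H^\sigma$, let $\tau(u)$ be the least integer $t\geq1$ such that $\|\pi_{>t}u\|_\sigma\leq t^\sigma$.

\begin{prop}\label{tail}
For every $A>0$ we have $\E\exp(A\tau^{k-1/4})<\infty$.
\end{prop}

{\bf Proof.} Let $t\geq1$ be an integer. If $\tau>t$ then $\|\pi_{>t}u\|_\sigma^2>t^{2\sigma}$. Since $2\sigma+1+2\delta=k$, this reads
$$
\sum_{n>t}(t/n)^{1+2\delta}|g_n|^2>t^k .
$$
For $0\leq x\leq1$ we have $\E e^{x|g_n|^2/2}=(1-x/2)^{-1}\leq e^x$. By independence and the Markov inequality,
$$
\mu\{\tau>t\}\leq\exp\Big(-\frac{t^k}2+\sum_{n>t}(t/n)^{1+2\delta}\Big)\leq\exp\Big(-\frac{t^k}2+2kt\Big).
$$
As $k\geq2$, the series $\sum_t\exp(A(t+1)^{k-1/4})\mu\{\tau>t\}$ converges.

\hfill$\Box$

\section{A martingale bound for the cubic term}
We now treat the term left out of \eqref{tame}. Set $M_N=\Lambda_{k,3}(\pi_Nu)$.

\begin{prop}\label{mart}
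The sequence $M_N$ converges almost surely. Moreover there are random variables $Q_N$ with $0\leq Q_N\leq CS(\pi_Nu)$ such that
\begin{equation}\label{expo}
\E\exp(2\lambda M_N-\lambda^2Q_N)=1,\qquad\forall\lambda\in\R,\ N\geq1 .
\end{equation}
\end{prop}

{\bf Proof.} Up to the position of its entry of largest modulus, an element of $\Gamma_3$ is $\pm(a,b,-a-b)$ with $a,b\geq1$. Therefore
$$
M_N={\rm Re}\sum_{n=1}^NB_n\overline{g_n},\qquad
B_n=6n^{-k/2}\sum_{\substack{a+b=n\\a,b\geq1}}m_{k,3}(a,b,-n)\,u_au_b .
$$
Put $Q_N=\sum_{n\leq N}|B_n|^2$. Since $|m_{k,3}(a,b,-n)|\leq Cn^{k-1}$, we get
$$
Q_N\leq C\sum_{\substack{a+b=a'+b'\leq N\\a,b,a',b'\geq1}}(a+b)^{k-2}|u_au_bu_{-a'}u_{-b'}|\leq CS_{k-2,4}(\pi_Nu)\leq CS(\pi_Nu).
$$

The variable $B_n$ depends only on $g_1,\dots,g_{n-1}$. Given these, ${\rm Re}(B_n\overline{g_n})$ is a centered real gaussian variable of variance $|B_n|^2/2$, and so
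$$
\E\big[\exp(2\lambda\,{\rm Re}(B_n\overline{g_n})-\lambda^2|B_n|^2)\,\big|\,g_1,\dots,g_{n-1}\big]=1 .
$$
Integrating successively in $g_N,\dots,g_1$ gives \eqref{expo}. For the same reason $M_N$ is a martingale with $\E M_N^2=\frac12\E Q_N\leq C\,\E S(u)$. By \eqref{meanS} it is bounded in $L^2(d\mu)$, and hence it converges almost surely.

\hfill$\Box$

\section{Proof of Theorem \ref{main}}
The theorem follows from a uniform bound and a pointwise convergence statement.

\begin{prop}\label{bound}
Let $K>0$, $\lambda\in\R$ and $\Omega_N=\{\|\pi_Nu\|_0\leq K\}$. Then
$$
\sup_N\int_{\Omega_N}e^{\lambda R_{k/2}(\pi_Nu)}d\mu<\infty .
$$
\end{prop}

{\bf Proof.} By \eqref{tame} and the bound on $Q_N$,
$$
\lambda R_{k/2}(\pi_Nu)\leq\Big(\lambda M_N-\frac{\lambda^2}2Q_N\Big)+CS(\pi_Nu).
$$
For $u\in\Omega_N$ we may apply \eqref{scale} to $\pi_Nu$ with $t=\tau(u)$, and so $S(\pi_Nu)\leq C\tau^{k-1/4}$. By the Cauchy-Schwarz inequality,
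$$
\Big(\int_{\Omega_N}e^{\lambda R_{k/2}(\pi_Nu)}d\mu\Big)^2\leq\E\exp(2\lambda M_N-\lambda^2Q_N)\cdot\E\exp(C\tau^{k-1/4}).
$$
The first factor equals $1$. The second does not depend on $N$ and is finite by Proposition~\ref{tail}.

\hfill$\Box$

\begin{prop}\label{conv}
Almost surely the following limits exist and are finite:
\begin{gather*}
E_{j/2}(u)=\lim_NE_{j/2}(\pi_Nu),\qquad j=0,\dots,k-2,\\
W(u)=\lim_N\big(E_{(k-1)/2}(\pi_Nu)-\alpha_N\big),\qquad V(u)=\lim_NR_{k/2}(\pi_Nu).
\end{gather*}
\end{prop}

{\bf Proof.} Almost surely $u\in H^\sigma$ and $S(u)<\infty$. Then $\|\pi_Nu\|_{j/2}$ converges for $j\leq k-2$. By \eqref{tame}, for $\ell\leq k$ and $(\ell,d)\neq(k,3)$ the numbers $\Lambda_{\ell,d}(\pi_Nu)$ are partial sums of an absolutely convergent series. The term $\Lambda_{k,3}(\pi_Nu)$ converges by Proposition~\ref{mart}. The only one left is
$$
h_N(u)=\|\pi_Nu\|^2_{(k-1)/2}-\alpha_N=\sum_{n=1}^N\frac{|g_n|^2-1}n .
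$$
This is a sum of independent centered variables with summable variances, so it converges almost surely to a finite limit $h(u)$.

\hfill$\Box$

{\bf Proof of Theorem \ref{main}.} By Proposition~\ref{conv} and the continuity of $\chi$, the sequence $F_{k/2,N,R}$ converges almost surely to
$$
F_{k/2,R}(u)=\Big(\prod_{j=0}^{k-2}\chi_R(E_{j/2}(u))\Big)\chi_R(W(u))\,e^{-V(u)} .
$$
Choose $K$ such that $\chi_R$ vanishes outside $[-K^2,K^2]$. The factor with $j=0$ shows that
$$
|F_{k/2,N,R}(u)|\leq\|\chi\|_{L^\infty}^k\,{\bf 1}_{\Omega_N}(u)\,e^{-R_{k/2}(\pi_Nu)} .
$$
By Proposition~\ref{bound} with $\lambda=-2q$, the sequence is bounded in $L^{2q}(d\mu)$. By Vitali's theorem it converges in $L^q(d\mu)$.

Finally, for almost every $u$ we have $F_{k/2,R}(u)=e^{-V(u)}>0$ as soon as $R$ exceeds the finite numbers $|W(u)|$ and $|E_{j/2}(u)|$, $j\leq k-2$. This proves \eqref{supp}.

\hfill$\Box$

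\begin{remark}\label{topo}
The identity \eqref{supp} also holds for the topological supports in $H^s$, $\sigma\leq s<(k-1)/2$, both sides being the whole space. Indeed, let $v\in H^s$. By \eqref{tame} and \eqref{crude} there is $R$ such that $|E_{j/2}(u)|$, $j\leq k-2$, and $|R_{(k-1)/2}(u)|$ are smaller than $R-1$ whenever $\|u-v\|_s<1$. Since $W=h+R_{(k-1)/2}$, it is enough to show that for every $\eta\in(0,1)$
$$
\mu\{\|u-v\|_s<\eta,\ |h(u)|<1\}>0 .
$$
Fix $L$ with $\|\pi_{>L}v\|_s<\eta/4$. For large $N$ we can choose $c_N\in\R$ such that $w=\pi_Lv+c_N\cos Nx$ satisfies $h_N(w)=0$, and then $\|c_N\cos Nx\|_s^2\leq N^{2s-k+1}\alpha_N\to0$. Thus for large $N$ the conditions $\|\pi_Nu-v\|_s<\eta/2$, $|h_N(u)|<1/2$ define a nonempty open set of $(g_1,\dots,g_N)$, which has positive probability. The conditions $\|\pi_{>N}u\|_s<\eta/2$, $|h(u)-h_N(u)|<1/2$ are independent of these, and their probability tends to $1$. The claim follows.
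\end{remark}

\section{Proof of Theorem \ref{almost}}
Let $k\geq4$, $v=\pi_Nu$ and $\kappa=1/(2\sqrt{4\pi})$. In the normalization \eqref{fourier}, the Fourier coefficients of $Hv_{xx}$ and $vv_x$ are respectively
$$
in|n|v_n\qquad\hbox{and}\qquad i\kappa nA_n,\quad\hbox{where }A_n=\sum_{a+b=n}v_av_b .
$$
The conservation of $E_{k/2}$ means that its differential satisfies
\begin{equation}\label{cons}
E_{k/2}'(v)[Hv_{xx}+vv_x]=0
\end{equation}
for every trigonometric polynomial $v$.

\medskip
{\em First step: the cubic symbol.}
The symmetrized coefficients of the cubic part of \eqref{cons} must vanish, that is
$$
m_{k,3}({\bf n})\sum_{j=1}^3n_j|n_j|=\frac\kappa3\sum_{j=1}^3n_j|n_j|^k,\qquad{\bf n}\in\Gamma_3 .
$$
For $a,b\geq1$ and $n=a+b$, the binomial formula then gives
\begin{equation}\label{cubic}
m_{k,3}(n,-a,-b)=\frac\kappa6\,\frac{n^{k+1}-a^{k+1}-b^{k+1}}{ab}=\gamma n^{k-1}+O\big(n^{k-2}\min(a,b)\big),
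\end{equation}
where the constant $\gamma=\kappa(k+1)/6$ is real.

\medskip
{\em Second step: a formula for $G_{k/2,N}$.}
If $u$ solves \eqref{trunc}, then $\partial_tv=-Hv_{xx}-vv_x+\pi_{>N}(vv_x)$. Hence $G_{k/2,N}(v)=E'_{k/2}(v)[\pi_{>N}(vv_x)]$ by \eqref{cons}. The quadratic part of $E_{k/2}$ does not contribute, because $\pi_{>N}v=0$. Using \eqref{form} and grouping the frequencies $n$ and $-n$, we find
\begin{equation}\label{G}
G_{k/2,N}(v)=-2\kappa\sum_{d=3}^{k+2}d\sum_{N<n\leq2N}n\,{\rm Im}(A_nY_{n,d}),
\end{equation}
where
$$
Y_{n,d}=\sum_{n_2+\dots+n_d=-n}m_{k,d}(n,n_2,\dots,n_d)\,v_{n_2}\cdots v_{n_d}.
$$
Since $A_n\overline{A_n}$ is real, we may replace $Y_{n,3}$ in \eqref{G} by $Y_{n,3}'=Y_{n,3}-\gamma n^{k-1}\overline{A_n}$.

\medskip
{\em Third step: estimates.}
Let $p=2q$ and $N<n\leq2N$. We use only the Minkowski inequality and the bound $\|v_{n_1}\cdots v_{n_j}\|_{L^p(d\mu)}\leq C|n_1\cdots n_j|^{-k/2}$, which follows from the H\"older inequality.

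If $a+b=n$ and $|a|,|b|\leq N$, then $\max(a,b)\geq N/2$ and $\min(a,b)\geq n-N\geq1$. Since $k\geq4$, this and \eqref{cubic} give
\begin{align*}
\|A_n\|_{L^p(d\mu)}&\leq CN^{-k/2}\sum_{b\geq n-N}b^{-k/2}\leq\frac{CN^{-k/2}}{n-N},\\
\|Y_{n,3}'\|_{L^p(d\mu)}&\leq CN^{k-2}N^{-k/2}\sum_{b=1}^Nb^{1-k/2}\leq CN^{k/2-2}\ln N .
\end{align*}
For $d\geq4$ the symbol in $Y_{n,d}$ is $O(N^{k-2})$. One of $n_2,\dots,n_d$ has modulus at least $N/d$, and it is determined by the others. Hence
$$
\|Y_{n,d}\|_{L^p(d\mu)}\leq CN^{k-2}N^{-k/2}\Big(\sum_{b\geq1}b^{-k/2}\Big)^{d-2}\leq CN^{k/2-2}.
$$
Inserting these bounds in \eqref{G} and using the H\"older inequality, we conclude that
$$
\|G_{k/2,N}(\pi_Nu)\|_{L^q(d\mu)}\leq C\,\frac{\ln N}N\sum_{N<n\leq2N}\frac1{n-N}\leq C\,\frac{(\ln N)^2}N .
$$

\hfill$\Box$

\end{document}
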